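\documentclass[a4paper]{article}
\usepackage{fullpage,palatino,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}[4]{#1\xrightarrow{#2|#3}#4}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Aperiodic tilings and independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Wang tileset that admits a random tiling with trivial tail, but no random tiling that is a factor of an i.i.d.\ field. Local rules can thus allow the Kolmogorov property and exclude the Bernoulli property. The thirteen Kari--Culik tiles already behave in this way, up to one irrational rotation. We also prove that logarithmic cylindricity excludes factors of i.i.d.\ for every tileset, and we give an aperiodic tileset of positive entropy with twelve tiles and four colors.
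\end{abstract}

\section{Introduction}

Durand, Gamard and Grandjean~\cite{DGG} proved that the aperiodic tileset of Kari and Culik~\cite{Kari,Culik} has positive entropy. This refuted a conjecture of Monteil~\cite{Monteil}. The tiles can cover a cylinder only up to a height logarithmic in its circumference, and the choices made in different rows were believed to be too strongly coupled to produce entropy. But entropy only counts choices. Here we ask how independent they can be.

Ergodic theory has two notions of complete randomness. A random tiling has the \emph{Kolmogorov property} if it has no nontrivial factor of zero entropy. It is \emph{Bernoulli} if it can be produced from independent random labels by a translation-equivariant rule. The second property implies the first. The converse fails, as in Kalikow's $T,T^{-1}$ process~\cite{Kalikow}, and Hoffman showed that it fails for a Markov random field~\cite{Hoffman1} and for a measure of maximal entropy of a subshift of finite type~\cite{Hoffman2}. These results concern particular measures. In dimension one the local rules themselves never separate the two properties: a subshift of finite type that carries a Kolmogorov measure has a mixing component, hence a Bernoulli measure.

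Our main result, Theorem~\ref{thm:main}, is that in the plane they do. \emph{There is a tileset that has a Kolmogorov random tiling and has no Bernoulli random tiling at all.} We know of no earlier example. It is obtained by letting the rows of the Kari--Culik tilings bend. For the unbent tilings (Theorem~\ref{thm:KC}), we find a random tiling whose only long-range order is the rotation of angle $\log2/\log6$, and we show that no random tiling is the product of this rotation with independent noise.

Two further results complete the picture. Theorem~\ref{thm:cyl} shows, for every tileset, that the shortest tileable cylinder gives a lower bound on the mutual information between distant columns. This is the coupling that cylindricity really detects. Theorem~\ref{thm:twelve} lowers the size of a positive-entropy aperiodic tileset from thirteen to twelve, with the least possible number of colors. We do not decide whether eleven tiles suffice, and we do not describe the measures of maximal entropy of the Kari--Culik tiles.

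Section~\ref{sec:tiles} presents the tilesets, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:twelve} gives the twelve tiles. The last section returns to cylindricity.

\section{Presentation of the tilesets}\label{sec:tiles}

\subsection{The thirteen tiles}

We write $\tl qab{q'}$ for the tile with left color $q$, right color $q'$, bottom color $a$ and top color $b$. The tile \emph{reads} $a$ and \emph{writes} $b$, and $q,q'$ are its \emph{carries}. Row $n$ of a tiling lies between the horizontal lines $n$ and $n+1$.

The Kari--Culik tileset $\K$ has seven \emph{doubling} tiles,
\[
\tl q0{0'}q,\quad \tl q12q\quad(q=0,1),\qquad \tl0111,\qquad \tl1010,\qquad \tl1{0'}10 .
\]
They satisfy $q'=q+2a-b$, where $0'$ counts as $0$. It also has six \emph{dividing} tiles: all those with $q,q'\in\{0,1,2\}$, $a\in\{1,2\}$, $b\in\{0,1\}$ and $q'=q+3b-a$. The carries of the two families are distinct colors, so each row either doubles or divides.

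\begin{lemma}\label{lem:four}
Among any four consecutive rows, one divides.
\end{lemma}
\begin{proof}
Suppose all four double. No doubling tile reads $2$, so the lower three rows write no $2$. The second row reads only $0'$ and $1$, so it writes only $1$. The third row must then repeat $\tl0111$, which is impossible.
\end{proof}

Consider a column of $M$ tiles with left carries $q_0,\dots,q_{M-1}$, from bottom to top. Let $e_n$ be the number of dividing tiles among the lowest $n$. Put $\Phi_0=0$ and
\[
\Phi_{n+1}=\begin{cases}2\Phi_n-3^{e_n}q_n&\text{if tile $n$ doubles,}\\ \Phi_n+3^{e_n}q_n&\text{if tile $n$ divides.}\end{cases}
\]
We call $\Phi=\Phi_M$ the \emph{total carry} of the column.

\begin{lemma}\label{lem:carry}
Take a strip of $M$ rows, of which $d$ double and $e$ divide, and two columns $k<k'$. Let $s_n$ be the sum of the colors on line $n$ of the strip between abscissas $k$ and $k'$. Then
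\[
\Phi(k')-\Phi(k)=3^es_M-2^ds_0 .
\]
If the lowest row divides and $\Phi(k')=\Phi(k)$, then $k'-k\ge\frac12\,3^{\floor{M/4}}$.
\end{lemma}
\begin{proof}
Let $\Delta_n$ be the change of the carry of row $n$ between $k$ and $k'$. A doubling row gives $s_{n+1}=2s_n-\Delta_n$, and a dividing row gives $3s_{n+1}=s_n+\Delta_n$. The identity follows by induction. In the last case $3^e$ divides $s_0$, while $0<s_0\le2(k'-k)$, and $e\ge\floor{M/4}$ by Lemma~\ref{lem:four}.
\end{proof}

\subsection{Combs and tilings}

Define $f$ on $[1/3,2)$ by $f(x)=2x$ for $x<1$ and $f(x)=x/3$ for $x\ge1$. In the coordinate $\log x$, this is an irrational rotation, of angle $\log2/\log6$ (see~\cite{DGG}). Let $\nu$ be its invariant probability, proportional to $dx/x$, and write $x_n=f^n(x)$. Among any three consecutive terms $x_n$, one is at least $1$.

A \emph{comb} over $x$ is a family $P=(P_n)_{n\in\Z}$ of discrete subsets of $\R$, unbounded in both directions, such that:
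\begin{itemize}
\item if $x_n<1$, then $P_n$ consists of every second point of $P_{n+1}$;
\item if $x_n\ge1$, then $P_{n+1}$ consists of every third point of $P_n$, and the gaps between consecutive points of $P_n$ lie in $[1/2,1]$.
\end{itemize}
We draw $P_n$ on line $n$. A \emph{tooth} is a maximal set $\{p\}\times I$, where $I$ is an interval of integers and $p\in P_n$ for all $n\in I$.

\begin{lemma}\label{lem:comb}
Each comb over $x$ defines a tiling by $\K$ in which row $n$ divides exactly when $x_n\ge1$. The construction commutes with integer translations. Given $x$, the tile at $(k,n)$ depends only on the points of $P_n$ and $P_{n+1}$ in $(k,k+4]$.
\end{lemma}
\begin{proof}
Color the edge $[k,k+1]$ of line $n$ by the number of points of $P_n$ in $(k,k+1]$. Write $0'$ instead of $0$ when $x_{n-1}<1$. If $x_n\ge1$, this number is $1$ or $2$. If $x_n<1$, then $x_{n-1}\ge1$ or $x_{n+1}\ge1$, so the gaps of $P_n$ lie in $[1,3]$ and the number is $0$ or $1$.

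One of $P_n,P_{n+1}$ contains the other. As the carry of row $n$ at abscissa $k$, take the number of points of the larger set lying strictly between $k$ and the first point of the smaller set greater than $k$. This gives $q'=q+2a-b$ or $q'=q+3b-a$, with carries in the right range. All dividing tiles of this form belong to $\K$. The only doubling tiles of this form outside $\K$ have $b=3$, or read $0'$ and write zero. The first case does not occur. In the second, $x_{n-1}<1$ and $x_n<1$, so $x_{n+1}\ge1$ and $b\ge1$.
\end{proof}

A comb is \emph{straight} if each $P_n$ is a translate of $\Z/x_n$. Straight combs give the tilings with Sturmian rows studied by Siefken~\cite{Siefken}.

\begin{lemma}\label{lem:straight}
For given $x$ and $r$, the restrictions of the straight combs to the lines $-r,\dots,r$ form one periodic orbit under horizontal translation. Its period is at most $3\cdot6^r$.
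\end{lemma}
\begin{proof}
Fix $P_0$. Going up, there are three choices at each dividing row and one at each doubling row. Going down, there are two choices at each doubling row and one at each dividing row. This gives $3^e2^d$ restrictions, with $e,d\le r$. Translation by $i/x_0$, for $i\in\Z$, fixes a restriction if and only if $ix_n/x_0\in\Z$ for all $|n|\le r$, that is, if and only if $3^e2^d$ divides $i$. These translations therefore act transitively, and the period is $3^e2^d/x_0$.
\end{proof}

Hence, for each $x$, there is a unique translation-invariant law on the straight combs over $x$. Choosing $x$ with law $\nu$ gives the \emph{random straight comb}. It is invariant under vertical shifts too, the shift by one line replacing $x$ by $f(x)$.

\subsection{Bending the rows}

We now let the rows move up and down. Distortions of this kind were used for other purposes by Gangloff and Sablik~\cite{GS} and by Salo and T\"orm\"a~\cite{ST}.

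In a configuration of $\W$, each cell $(k,m)$ is either blank or holds a tile of $\K$ with a pointer to one of the cells $(k+1,m-1)$, $(k+1,m)$, $(k+1,m+1)$. The rules are:
\begin{enumerate}
\item No two blanks are vertically adjacent.
\item Each tile points to a tile whose left color is its own right color, and each tile receives exactly one pointer.
\item Two consecutive tiles of a column, possibly separated by a blank, have matching top and bottom colors, and their pointers do not cross.
\end{enumerate}
These rules are local, so $\W$ can be recoded as a Wang tileset. The properties studied below are invariant under this recoding.

The pointers form order-preserving bijections between the tiles of adjacent columns. They arrange the tiles into \emph{curves}, and straightening the curves gives a tiling by $\K$. Conversely, a tiling by $\K$ is a configuration of $\W$ with no blanks and horizontal pointers. If $\W$ had a periodic configuration, it would have one with a vertical period, and so would $\K$. Thus $\W$ is aperiodic.

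\section{Disorder without independence}\label{sec:main}

\subsection{Introduction}

A \emph{random tiling} is a shift-invariant probability measure on the tilings. Let $\Lambda_r=[-r,r]^2$, and let $\F_r$ be the $\sigma$-algebra generated by the tiles outside $\Lambda_r$. The \emph{tail} is $\bigcap_r\F_r$, modulo null sets. Every factor of zero entropy is measurable with respect to the tail, so a trivial tail implies the Kolmogorov property (see~\cite{Conze,HS}).

We say that a random tiling is \emph{driven by noise} if it is a factor of the product of an i.i.d.\ field with a measure-preserving $\Z^2$-system $Z$ whose vertical shift has zero entropy. For trivial $Z$ these are the factors of i.i.d., which include all Bernoulli measures. One may also take for $Z$ any rotation of a compact group.

We first show that $\K$ and $\W$ have no random tiling driven by noise. Then we construct random tilings with small tail. As in Kalikow's example, two distant places see the same scenery, here the total carry. Each sees it with a large random displacement, so no fixed window can be predicted from far away.

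\subsection{Distant columns share information}

Let $C_k^N$ be the pattern seen on $\{k\}\times\{0,\dots,N-1\}$. We write $H$ for Shannon entropy and $I$ for mutual information, with natural logarithms.

\begin{lemma}\label{lem:noise}
For a random tiling driven by noise,
$\displaystyle\lim_{t\to\infty}\limsup_{N\to\infty}\tfrac1N I(C_0^N;C_t^N)=0$.
\end{lemma}
\begin{proof}
Let $Y$ be the tiling and let $\delta>0$. By measurability and Fano's inequality, there is a stationary approximation $Y'$ with $H(Y_0\mid Y'_0)\le\delta$, where $Y'_v$ is a function of the i.i.d.\ labels in $v+\Lambda_r$ and of the name at $v$ of a finite partition of $Z$. Let $D_0,D_t$ be the corresponding columns of $Y'$, and let $S$ list the names along these two columns. If $t>2r$, then $D_0$ and $D_t$ are independent given $S$. Therefore
\[
I(C_0^N;C_t^N)\le I(D_0;D_t)+2N\delta\le H(S)+2N\delta .
\]
Finally $H(S)=o(N)$, because the vertical shift of $Z$ has zero entropy.
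\end{proof}

\begin{prop}\label{prop:info}
For every random configuration of $\W$ and every $t\ge1$,
\[
\limsup_{N\to\infty}\tfrac1N I(C_0^N;C_t^N)\ge\tfrac18\log3 .
\]
Consequently, neither $\W$ nor $\K$ has a random tiling driven by noise.
\end{prop}
\begin{proof}
Fix $M$. The \emph{start} of a cell $(k,m)$ is the lowest dividing tile of column $k$ at height at least $m$. Its height is at most $m+7$, by rule~1 and Lemma~\ref{lem:four}. Let $\Psi(k,m)$ be the total carry of the $M$ consecutive tiles of the column that begin with this start. Their heights lie in $[m,m+2M+6)$.

Fix an integer $\psi$ and count the cells of $[0,L)^2$ where $\Psi=\psi$. Their starts lie on at most $3L+7$ curves. By Lemma~\ref{lem:carry}, each curve contains at most $1+2L\,3^{-\floor{M/4}}$ of these starts. Each start serves at most $8$ cells. Taking expectations and letting $L\to\infty$ gives $\PP(\Psi(0,0)=\psi)\le48\cdot3^{-\floor{M/4}}$. Hence
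\[
H(\Psi(t,0))\ge\floor{M/4}\log3-\log48 .
\]

Let $D_k$ be column $k$ restricted to the heights $[-t,2M+t+6)$. Then $\Psi(t,0)$ is a function of $D_t$. The $M$ curves that define it all cross $D_0$, and the lowest does so at one of $2t+8$ heights. Given $D_0$ and this height, Lemma~\ref{lem:carry} determines $\Psi(t,0)$ from two sums $s_0,s_M\in\{0,\dots,2t\}$. So
\[
I(D_0;D_t)\ge H(\Psi(t,0))-\log\big((2t+8)(2t+1)^2\big).
\]
The columns have height $2M+2t+6$. Let $M\to\infty$ and apply Lemma~\ref{lem:noise}.
\end{proof}

\subsection{Shaking a comb}

We shall translate large parts of a comb by large random amounts. There are two obstacles. The teeth are rigid and of unbounded length. Also, $x_n$ comes arbitrarily close to $1$ and $2$, where the gaps have no room to vary.

Define the \emph{slack} $\eps_n$ to be the distance from $1/x_n$ to $\{1/2,1\}$ if $x_n\ge1$, and $\eps_n=1$ otherwise. Under $\nu$ we have $\PP(\eps_n<\eta)=O(\eta)$. A comb is of \emph{class $j$} if, whenever $x_n\ge1$, the gaps of $P_n$ differ from $1/x_n$ by at most $2^{-j}\eps_n$. Straight combs are of every class.

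We use the Rokhlin lemma for $\Z^2$~\cite{Conze,KW} in the following form. Given a rectangle and $\delta>0$, there is an equivariant rule of finite range which, from i.i.d.\ uniform labels $(\zeta_v)_{v\in\Z^2}$, selects disjoint translates of the rectangle that cover each site with probability at least $1-\delta$. To obtain finite range, approximate the base of a Rokhlin tower by an event depending on finitely many labels, and discard the translates that overlap. We call the selected translates \emph{patches}. Given a second, independent i.i.d.\ field $(s_v)$, uniform on $[0,A]$, the \emph{amplitude} of a patch is the value of $s_v$ at its lower left corner.

\begin{lemma}\label{lem:shake}
Let $j,r,A$ be positive integers. There are a choice of patches and a map $S$ on combs of class $j$, depending on the labels $(\zeta_v,s_v)$, with the following properties.
\begin{enumerate}
\item $S$ moves only teeth contained in a patch. It moves them horizontally by at most $A$, keeps them in the patch, and uses no other amplitude to do so.
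\item $S(P)$ is a comb of class $j-1$. The map commutes with integer translations and has an integer range $\rho\ge A$: given $x$, its output in a region depends only on the input and the labels within distance $\rho$.
\item Let $(x,P)$ be $\Z^2$-stationary and independent of the labels, with $x$ of law $\nu$. There is an event of probability at least $1-2^{-j}$, determined by $x$, $P$ and $\zeta$, on which $\Lambda_{r+A}$ lies in one patch and all points of $P$ in $\Lambda_{r+A}$ are moved by exactly its amplitude.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\kappa$ and $\delta$ small in terms of $j$, then $N$ large with $\kappa N$ an integer. Put $\ell=\lceil\log^2N\rceil$. Patches have width $w=N^3$ and contain $N$ lines, which we number $0,\dots,N-1$ within each patch. The two \emph{bands} of a patch are the sets of lines $[\kappa N,2\kappa N)$ and $[N-2\kappa N,N-\kappa N)$. A line $n$ is \emph{soft} if $\eps_{n'}\ge\ell^{-2}$ whenever $|n'-n|\le\ell$. A patch is \emph{usable} if:
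\begin{itemize}
\item[(a)] all its lines have slack at least $N^{-2}$;
\item[(b)] at least half the lines of each band are soft;
\item[(c)] every tooth that meets it has at most $\ell$ points.
\end{itemize}

In a usable patch we define two profiles with values in $[0,1]$. The horizontal profile $u$ is $0$ within $\kappa w$ of the sides, is $1$ at distance at least $2\kappa w$ from them, and is linear in between. The vertical profile $v$ is $0$ below the lower band, rises to $1$ across it, and returns to $0$ across the upper band. It varies only from a soft line to the next line, by equal steps within each band. By (b), each step is at most $2/(\kappa N)$. A tooth whose lowest point $(p,n)$ lies in the patch is moved to the right by $s\,u(p)v(n)$, where $s$ is the amplitude. No other tooth moves. Property~1 holds because $\ell<\kappa N$ and $A<\kappa w$. Equivariance and finite range are clear.

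Let $p<p'$ be consecutive points of $P_n$, where $x_n\ge1$, and suppose that one of them moves. Both lie in the same usable patch. The lowest points of their teeth lie on lines $n_1,n_2\in(n-\ell,n]$. Their gap changes by at most
\[
\frac A{\kappa w}+A\,|v(n_1)-v(n_2)| .
\]
By (a), the first term is at most $2^{-j-1}\eps_n$ for large $N$. The second term is at most $2A\ell/(\kappa N)$. It vanishes unless some line in $(n-\ell,n]$ is soft, and in that case $\eps_n\ge\ell^{-2}$. So it too is at most $2^{-j-1}\eps_n$ for large $N$. These gaps thus remain within $2^{-j+1}\eps_n$ of $1/x_n$, hence in $[1/2,1]$. Every other line is a subset of one of these lines, so order is preserved on all lines. This proves property~2.

For property~3, consider a fixed translate of the rectangle. Condition (a) fails with probability $O(1/N)$. A line fails to be soft with probability $O(1/\ell)$, so (b) fails with probability $O(1/\ell)$ by Markov's inequality.

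For (c), enumerate each line in increasing order. The difference between the indices of two teeth is doubled at a doubling row and divided by $3$ at a dividing row. So two points common to $P_n,\dots,P_{n+\ell}$ have indices in $P_n$ that differ by a multiple of $3^{\floor{\ell/3}}$. Their distance is at least $\frac12\,3^{\floor{\ell/3}}$. By stationarity, (c) fails with probability at most $2w(N+\ell)3^{-\floor{\ell/3}}$, which tends to $0$.

The patches are independent of $(x,P)$. Hence the origin lies in a usable patch with probability at least $1-\delta-o(1)$. Given that the origin is covered, its position in its patch is uniform. So, with probability $1-\delta-O(\kappa)-o(1)$, the patch is usable and $u=v=1$ throughout $\Lambda_{r+A+\ell}$. This is the required event.
\end{proof}

\begin{prop}\label{prop:tail}
There is a random tiling $\mu$ by $\K$ whose row types are given by a point $x$ of law $\nu$, and whose tail is the $\sigma$-algebra generated by $x$.
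\end{prop}
\begin{proof}
Choose maps $S_1,S_2,\dots$ successively by Lemma~\ref{lem:shake}, with independent labels and parameters
\[
r_j=j+\rho_1+\dots+\rho_{j-1},\qquad A_j=2^j\cdot3\cdot6^{r_j}.
\]
Note that $r_j+A_j\le r_{j+1}$. For $J\ge1$, let $(x,P^J)$ be the random straight comb and put $P^{j-1}=S_j(P^j)$ for $j=J,\dots,1$. Thus the largest patches act first. Each $P^j$ is stationary and of class $j$. Let $\mu_J$ be the law of the tiling defined by $P^0$.

Fix an event $B$ determined by the tiles in $\Lambda_m$, and fix $i\ge m+4$. We claim that there are a radius $R$ and a function $p$ with values in $[0,1]$, both independent of $J\ge i$, such that
\begin{equation}\label{eq:key}
\Big|\mu_J(B\cap D)-\int_Dp(x)\,d\mu_J\Big|\le3\cdot2^{-i}\qquad\text{for all }D\in\F_R .
\end{equation}

Let $\G$ be generated by $x$, $P^J$ and all labels, with two exceptions: the amplitude $s$ of the level-$i$ patch containing the origin, if there is one, and the labels of levels less than $i$ in $\Lambda_{r_i}$. By properties~1 and~2, these exceptions affect only the tiles in a box $\Lambda_R$, where $R$ depends only on $i$. So $\F_R\subset\G$.

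Let $E$ be the intersection of the events of property~3 for the levels $i,\dots,J$. Then $E\in\G$ and $\PP(E)\ge1-2^{1-i}$. On $E$, the comb $P^{j-1}$ agrees in $\Lambda_{r_j}$ with a translate of $P^j$, for each $j\ge i$. Since $r_j+A_j\le r_{j+1}$, it follows that $P^{i-1}$ agrees in $\Lambda_{r_i}$ with $Q+s$, where $Q$ is a $\G$-measurable straight comb.

For a straight comb $Q$ over $x$, let $\varphi_x(Q)$ be the probability that the tiling of $S_1\cdots S_{i-1}(Q)$ belongs to $B$. This tiling is determined in $\Lambda_m$ by $x$ and by the comb and labels in $\Lambda_{r_i}$. Hence, on $E$,
\[
\PP(B\mid\G)=\frac1{A_i}\int_0^{A_i}\varphi_x(Q+s)\,ds .
\]
By Lemma~\ref{lem:straight}, the integrand has a period at most $3\cdot6^{r_i}$, and its mean $p(x)$ does not depend on $Q$. The right side is therefore within $2^{-i}$ of $p(x)$. This proves~\eqref{eq:key}.

Take a weak limit of the joint laws of $x$ and the tiling, and let $\mu$ be the law of the limiting tiling. The type of a row is continuous in $x$ off a finite set, so the row types are still given by $x$. They determine $x$, since $f$ is an irrational rotation, and they can be read outside any box. Thus $x$ is measurable with respect to the tail.

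The marginal $\nu$ is fixed, so we may approximate $p$ in $L^1(\nu)$ by continuous functions. Inequality~\eqref{eq:key} then passes to $\mu$ for cylinder sets $D\in\F_R$, and hence for all $D\in\F_R$. Therefore $\mu(B\mid\text{tail})$ is within $6\cdot2^{-i}$ of a function of $x$ in $L^1$. As $i$ and $B$ are arbitrary, the tail is generated by $x$.
\end{proof}

Propositions~\ref{prop:info} and~\ref{prop:tail} together give the following.

\begin{theorem}\label{thm:KC}
The Kari--Culik tileset has a random tiling whose tail, and hence whose largest factor of zero entropy, is exactly the rotation $f$. None of its random tilings is driven by noise. In particular, none is a factor of the product of $f$ with a Bernoulli shift.
\end{theorem}

\subsection{Shaking the rows}

It remains to remove the rotation. We use the same scheme vertically, where neither obstacle arises.

\begin{prop}\label{prop:trivial}
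There is a random configuration of $\W$ with trivial tail.
\end{prop}
\begin{proof}
Let $y$ have the law $\mu$ of Proposition~\ref{prop:tail}, and let $\theta$ be independent and uniform in $[0,1)$. Place the tile $y(k,n)$ at the point $(k,\frac32(n+\theta))$, and link it to $y(k+1,n)$. Call the resulting arrangement $\Omega$. Its law is invariant under horizontal integer translations and vertical real translations. We denote the latter by $\Omega+s$. They act on $\omega=(x,\theta)$ by the suspension flow of an irrational rotation, which is ergodic. We write this flow as $\omega+s$.

At level $j$, use square patches of side $N_j$. Define a map $F_j$ of $\Z\times\R$ that moves the point $(k,z)$ of a patch upwards by $s\,u(k)u(z)$. Here $s\in[0,A_j]$ is the amplitude, and $u$ is the horizontal profile of Lemma~\ref{lem:shake} with $w=N_j$. Let $\rho_j\ge A_j$ be the range of $F_j$, and define $r_j$ as before. Given $A_j$, choose the parameters so that:
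\begin{itemize}
\item the displacement is $2^{-j-2}$-Lipschitz in each variable;
\item with probability at least $1-2^{-j}$, on an event $E_j$ determined by the patches, the box $\Lambda_{r_j+A_j}$ lies in one patch and $F_j$ translates it by the amplitude.
\end{itemize}
We specify $A_j$ below.

Apply $F_J,\dots,F_1$ to $\Omega$, in this order. Inductively, $F_j$ changes each vertical gap between consecutive tiles by at most $2^{-j-1}$, and does the same to each height difference between linked tiles. So the gaps stay in $[1,2]$, and linked tiles stay at heights differing by at most $1/2$. Rounding the heights down gives a configuration of $\W$. Its law $\lambda_J$ is shift-invariant.

Let $B$ be an event determined by the cells of $\Lambda_m$, with $m\le i-4$. Let $\varphi_B(\Omega)$ be the probability that $F_1\cdots F_{i-1}(\Omega)$ yields a configuration in $B$. It depends only on $\Omega$ in $\Lambda_{r_i}$. Put $\psi_B(\omega)=\EE(\varphi_B(\Omega)\mid\omega)$ and $p_B=\EE\psi_B$. These quantities involve only levels less than $i$. By the ergodic theorem we can choose $A_i$ so that, for each of the finitely many such events $B$,
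\begin{equation}\label{eq:erg}
\EE\,\Big|\frac1{A_i}\int_0^{A_i}\psi_B(\omega+s)\,ds-p_B\Big|\le2^{-i}.
\end{equation}

By Proposition~\ref{prop:tail} and martingale convergence, there is $R'$ with the following property. The conditional law of $y$ in $\Lambda_{r_i+A_i+2}$ given $\F_{R'}$ is within $2^{-i}$, in expected total variation, of its conditional law given $x$.

Now let $J\ge i$, and let $(0,-t)$ be the preimage of the origin under $F_{i+1}\cdots F_J$. The number $t$ depends only on the labels. Hence $\Omega'=\Omega+t$ has the law of $\Omega$ and is independent of the labels. Write $y',\theta',\omega'$ for its data. Let $\G$ be generated by $\theta'$, the tiles of $y'$ outside $\Lambda_{R'}$, and all labels with the same two exceptions as in Proposition~\ref{prop:tail}.

The omitted labels affect positions only in a box whose size depends on $i$. After $F_{i+1}\cdots F_J$, the omitted tiles lie within distance $3R'+2$ of the origin, by the bounds on gaps and links. The remaining maps move them by at most $A_1+\dots+A_i$. So $\F_R\subset\G$ for some $R$ independent of $J$.

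The event $E=E_i\cap\dots\cap E_J$ belongs to $\G$ and has probability at least $1-2^{1-i}$. On $E$, the arrangement $F_i\cdots F_J(\Omega)$ agrees in $\Lambda_{r_i}$ with $\Omega'+s$, where $s$ is the omitted amplitude. Thus, on $E$,
\[
\PP(B\mid\G)=\frac1{A_i}\int_0^{A_i}\EE\big(\varphi_B(\Omega'+s)\mid\G\big)\,ds .
\]
By the choice of $R'$, replacing the integrand by $\psi_B(\omega'+s)$ costs at most $2^{-i}$ in $L^1$. With~\eqref{eq:erg}, this gives
\[
|\lambda_J(B\cap D)-p_B\,\lambda_J(D)|\le4\cdot2^{-i}\qquad\text{for all }D\in\F_R .
\]
The inequality passes to a weak limit $\lambda$ of the $\lambda_J$, first for cylinder sets and then for all $D\in\F_R$. Letting $i\to\infty$ shows that every tail event of $\lambda$ is independent of every $B$. So the tail is trivial.
\end{proof}

\begin{theorem}\label{thm:main}
The aperiodic tileset $\W$ has a random tiling with trivial tail, and hence with the Kolmogorov property. It has no random tiling that is a factor of an i.i.d.\ field, nor any that is driven by noise.
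\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:info} and~\ref{prop:trivial}.
\end{proof}

\subsection{Open problems}

We do not claim that the measure of Proposition~\ref{prop:tail} has maximal entropy. Does $\K$ have a unique measure of maximal entropy, and is its tail generated by $x$? By Theorem~\ref{thm:KC}, such a measure cannot be the product of the rotation with a Bernoulli shift.

We have made no effort to keep $\W$ small. How few Wang tiles suffice for Theorem~\ref{thm:main}?

\section{Positive entropy with twelve tiles}\label{sec:twelve}

The choices of a small aperiodic tileset need not be coupled. We show this by adding one tile to the set $\mathcal T$ of Jeandel and Rao~\cite{JR}, whose colors we name as in~\cite{Labbe1}:
\[
\begin{array}{llll}
t_0:\tl2142,&t_1:\tl2022,&t_2:\tl3111,&t_3:\tl3221,\\
t_4:\tl3313,&t_5:\tl3110,&t_6:\tl0100,&t_7:\tl0213,\\
t_8:\tl1220,&t_9:\tl1421,&t_{10}:\tl1233.&
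\end{array}
\]
Call a row \emph{marked} if its carries are $2$. We use the following facts from~\cite{JR}.
\begin{itemize}
\item $\mathcal T$ is aperiodic, and remains so when the color $4$ is replaced by $0$.
\item In every tiling by $\mathcal T$, consecutive marked rows are at distance $4$ or $5$, and both distances occur infinitely often.
\item No aperiodic tileset has fewer than $11$ tiles or fewer than $4$ colors. The bound on colors is due to~\cite{CHLL}.
\end{itemize}

The new tile is $t_{11}:\tl2342$. The two blocks
\[
\begin{pmatrix}t_0&t_0\\t_5&t_7\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}t_0&t_{11}\\t_2&t_{10}\end{pmatrix}
\]
have the same boundary colors. They form a substitutive pair in the sense of~\cite{DGG}.

\begin{lemma}\label{lem:block}
The first block occurs in every tiling by $\mathcal T$.
\end{lemma}
\begin{proof}
The row below a marked row writes only $0$ and $1$. Tiles with left carry $1$ write $2$ or $3$, so that row uses only $t_4,t_5,t_6,t_7$. In such a row, every tile writing $1$ has a neighbor writing $1$. So a marked row either contains $t_0t_0$ or consists only of $t_1$. The latter happens at most once, since two equal rows would give a periodic tiling.

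Choose two marked rows at distance $4$, the lower one containing $t_0t_0$. Let $R_1,R_2,R_3$ be the rows between them, from bottom to top. Row $R_1$ reads only $2$ and $4$. It contains $t_9t_9$, preceded by $t_3$ or $t_9$. These three tiles write $222$.

Suppose that $R_3$ does not contain $t_5t_7$. Then each $2$ that it reads is preceded by $11$. Therefore:
\begin{center}
$(*)$\quad each tile of $R_2$ that writes $2$ is preceded by two tiles that write $1$.
\end{center}
The tiles reading $2$ are $t_3,t_7,t_8,t_{10}$. Condition $(*)$ excludes $t_3t_8$, $t_{10}t_3$ and $t_8t_7t_3$, so $R_2$ reads our word $222$ with $t_7t_3t_{10}$. The next tile of $R_2$ is not $t_3$, so it does not read $2$. Hence $R_1$ continues after $t_9$ with $t_{10}$, and then with $t_3$, writing $32$. Row $R_2$ must continue with $t_4t_3$. But $t_{10}t_4t_3$ writes $312$, contrary to $(*)$.

So $R_3$ contains $t_5t_7$, and the marked row above has $t_0t_0$ there.
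\end{proof}

\begin{theorem}\label{thm:twelve}
There is an aperiodic Wang tileset of positive entropy with twelve tiles and four colors. The number of colors is optimal, and the number of tiles is at most one above the optimum.
\end{theorem}
\begin{proof}
Take $\mathcal T\cup\{t_{11}\}$ and replace the color $4$ by $0$. In any tiling, the tile below $t_{11}$ is $t_{10}$, the only tile writing $3$. The left neighbor of this $t_{10}$ is $t_2$, $t_3$ or $t_9$. It lies under a tile with carries $2$, so it does not write $2$. It is therefore $t_2$, with $t_0$ above it.

Thus $t_{11}$ occurs only in copies of the second block, and these copies are disjoint. Replacing all of them by the first block gives a tiling by the four-color version of $\mathcal T$, and preserves any period. So the twelve tiles have no periodic tiling.

By Lemma~\ref{lem:block} and compactness, there is $m$ such that every $m\times m$ square of every tiling by $\mathcal T$ contains the first block. Its copies are disjoint and can be replaced independently. The entropy is at least $m^{-2}\log2$.
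\end{proof}

Labb\'e~\cite{Labbe2} found a random tiling by $\mathcal T$ that is isomorphic to a rotation of the torus. Replacing each block independently with probability $1/2$ gives a random tiling of positive entropy by the twelve tiles. It is driven by noise, in contrast with Theorem~\ref{thm:KC}.

\section{Choices, cylindricity and information}

Let $g(n)$ be the smallest circumference of a cylinder of height $n$ that a given tileset can tile. The cylindricity function of~\cite{Monteil,DGG} is essentially the inverse of $g$, so logarithmic cylindricity means that $g$ grows exponentially. For $\K$, Lemmas~\ref{lem:four} and~\ref{lem:carry} give $g(n)\ge\frac12\,3^{\floor{(n-3)/4}}$.

This growth does not limit the entropy. We show that it always forces the conclusion we obtained by arithmetic in Proposition~\ref{prop:info}. The tool is an entropy counterpart of the bounds on directed girth that go back to Caccetta and H\"aggkvist~\cite{CH}; see~\cite{HMSSY} for Eulerian digraphs. The first half of the proof is the ball-growing argument used for feedback arc sets by Seymour~\cite{Seymour}.

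\begin{lemma}\label{lem:girth}
Let $(X,Y)$ be a random arc of a digraph with $N$ vertices, where $X$ and $Y$ have the same law. Then the digraph has a directed cycle of length at most $500\log^2(2N)\,e^{I(X;Y)}$.
\end{lemma}
\begin{proof}
Let $G$ be the length of a shortest directed cycle and put $L=\log(2N)$. We may assume $G>500L^2$. Then $r=\floor{(G-1)/2}$ satisfies $r\ge G/3\ge L$. Let $\pi$ be the law of $X$, and give each vertex $u$ the mass $m(u)=\pi(u)+1/N$.

We order the vertices recursively. Given a set $S$ of at least two vertices, take $v\in S$ of least mass. In the digraph induced on $S$, the out-ball and the in-ball of radius $r$ around $v$ meet only at $v$, since $2r<G$. So one of them has mass at most $\frac34m(S)$.

Suppose it is the out-ball, and let $B_i$ be the out-ball of radius $i$. Since $m(B_r)/m(B_0)\le2N$, some $i<r$ satisfies
\[
m(B_{i+1})\le e^{L/r}m(B_i)\le(1+2L/r)\,m(B_i).
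\]
Place $B_i$ after $S\setminus B_i$. An arc from $B_i$ to $S\setminus B_i$ ends in $B_{i+1}\setminus B_i$, so these backward arcs have total probability at most $(2L/r)\,m(B_i)$. Charge this amount to the vertices of $B_i$, in proportion to their masses. In the case of the in-ball, argue symmetrically and place the ball first. Then order both parts in the same way.

Whenever a vertex is charged, the mass of its part shrinks by a factor at most $3/4$. It is therefore charged at most $L/\log(4/3)\le3.5L$ times. The total mass is $2$, so $Y$ precedes $X$ with probability at most $\eta=14L^2/r$.

Cut $[0,1]$ into intervals of lengths $\pi(u)$, in the order constructed. Given $(X,Y)$, choose $U$ and $V$ independently and uniformly in the intervals of $X$ and $Y$. Both are uniform on $[0,1]$. There are no loops, so $\PP(V<U)\le\eta$. Since $\EE(V-U)=0$, we get $\EE|V-U|\le2\eta$. A real random variable with mean absolute value $b$ has differential entropy $h$ at most $\log(2eb)$. Hence
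\[
I(X;Y)=I(U;V)=-h(V\mid U)\ge-h(V-U)\ge-\log(4e\eta).
\]
This gives $G\le3r\le168\,e\,L^2e^{I(X;Y)}$, and $168\,e<500$.
\end{proof}

\begin{theorem}\label{thm:cyl}
For every tileset with $c$ tiles, every random tiling, and all $n,t\ge1$,
\[
g(n)\le500\,t\,n^2\log^2(2c)\;\exp I(C_0^n;C_t^n).
\]
In particular, a tileset of logarithmic cylindricity has no random tiling driven by noise.
\end{theorem}
\begin{proof}
Take as vertices the columns of $n$ tiles, of which there are at most $c^n$. Draw an arc from $u$ to $v$ if $v$ can appear $t$ steps to the right of $u$ in a tiled rectangle of height $n$. A directed cycle of length $G$ gives a tiled cylinder of circumference $tG$. Apply Lemma~\ref{lem:girth} to $(C_0^n,C_t^n)$.

If $g$ grows exponentially, then $\limsup_n I(C_0^n;C_t^n)/n$ has a positive lower bound independent of $t$. Lemma~\ref{lem:noise} gives the last assertion.
\end{proof}

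The inequality uses only horizontal stationarity in a strip of height $n$, and in that setting it is sharp up to the factor $O(tn^2)$. Indeed, a uniformly rotated copy of a shortest cylinder has $I(C_0^n;C_t^n)=\log g(n)$. Thus $\log g(n)$ is, up to $O(\log n)$, the least information that adjacent columns of a stationary strip can share. The quantity of order $n$ that Monteil's argument detects is this shared information, which can coexist with a number of choices of order $n^2$.

\end{document}
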